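\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bbm,enumerate}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Modif}{\mathrm{Modif}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\lmod}{\text{-}\mathrm{mod}}
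\newcommand{\eps}{\varepsilon}

\title{Symmetric bimodules and graded division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hristova and Miemietz used $\mathcal H$-cell reduction to classify the simple transitive birepresentations of the bicategory $\cG_A$ of symmetric projective bimodules over a basic self-injective algebra $A$ whose primitive idempotents are permuted regularly by a finite group $G$. We give a direct proof, based on one adjunction and the Krull--Schmidt theorem. It constructs the birepresentations explicitly from $G$-graded division algebras, and it applies to every action of a finite group on a finite-dimensional algebra.
\end{abstract}

\maketitle

\section{Introduction}

Simple transitive birepresentations, introduced in \cite{MM}, play the role of simple modules in the representation theory of finitary bicategories. They are usually classified by $\mathcal H$-cell reduction \cite{MMMZ,MMMTZ}, which passes from a bicategory with adjoints to a smaller one by means of coalgebra $1$-morphisms in an abelianisation. An important family of examples comes from symmetric bimodules over an algebra $A$ with an action of a finite group $G$. These were studied for abelian $G$ in \cite{MMZ2}, and for general $G$ by Hristova and Miemietz in \cite{HM}.

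The classification in \cite[Theorem~5.19]{HM} is obtained under the following hypothesis.
\begin{itemize}
\item[(H)] The algebra $A$ is basic and self-injective, the characteristic of the ground field $\Bbbk$ does not divide $|G|$, and $G$ acts regularly on a complete set of primitive orthogonal idempotents of $A$.
\end{itemize}
It says that, apart from a trivial one, the simple transitive birepresentations of the bicategory $\cG_A$ of symmetric projective bimodules are indexed by pairs $(K,\omega)$ with $K\leq G$ and $\omega\in H^2(K,\Bbbk^*)$, which are to be taken up to conjugation. The proof enlarges $\cG_A$ to a bicategory with two objects and determines its cells and adjunctions. It then applies a quasi fiab extension of $\mathcal H$-cell reduction twice, and concludes with Ostrik's classification of module categories over $G$-graded vector spaces \cite{Os1,Os2}.

In this article we prove the classification without any of these steps, and without (H); see Theorem~\ref{main}. The group $G$ acts on the natural birepresentation $\bfN=A\text{-}\mathrm{proj}$ by twists $\tau_g$. Hence every morphism of birepresentations $\Psi\colon\bfN\to\bfM$ has a $G$-graded algebra $B(\Psi)$ of modifications $\Psi\to\Psi\tau_g$. The forgetful morphism from the principal birepresentation to $\bfN$ has a left adjoint, and the composite of the two is a direct sum of twists. This single fact computes the morphism spaces of a simple transitive $\bfM$ in terms of $B(\Psi)$. If $\Psi$ is indecomposable, simplicity forces $B(\Psi)$ to be a graded division algebra, and such an algebra is the same thing as a pair $(K,\omega)$.

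The argument draws on several known ideas. Recovering a module category from an algebra, and comparing it with a category of module functors, is the Morita theory of \cite{Os1,EO}. Versions of that theory for non-rigid categories are developed in \cite{St,SZ,DS}, and our use of an adjunction is in the spirit of the monadic reconstruction in \cite{SZ}. The categories which we build from graded algebras are variants of the skew and crossed group categories of \cite{CM,Dr}. For trivial $G$ and arbitrary $A$, the classification is due to Mazorchuk, Miemietz and Zhang \cite{MMZ1}, whose proof passes through a homotopy category. None of the results just mentioned is used in our proofs.

{\bf Structure of the paper.} Section~\ref{prelims} fixes terminology. In Section~\ref{symm}, we describe $\cG_A$ in terms of equivariant bimodules. Section~\ref{hopf}, which is not needed later, uses this description to give a short proof of the embedding theorem for basic Hopf algebras from \cite{HM}. The classification is proved in Section~\ref{simple}.

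\section{Preliminaries}\label{prelims}

The field $\Bbbk$ is algebraically closed, and $\otimes$ means $\otimes_\Bbbk$. Algebras and modules are finite-dimensional, and functors are $\Bbbk$-linear. We write $\add X$ for the category of direct summands of finite direct sums of copies of $X$. A category is finitary if it is equivalent to the category of projective modules over an algebra.

We use the terminology of \cite{MMMTZ}, and regard a bicategory $\cC$ with one object as a monoidal category with unit $\one$. A finitary birepresentation $\bfM$ is then a finitary category with a bilinear action $(T,X)\mapsto TX$ of $\cC$. A \emph{morphism} $\Psi$ of birepresentations is a functor with coherent natural isomorphisms $\Psi(TX)\cong T\Psi(X)$. A \emph{modification} $b\colon\Psi\to\Psi'$ is a natural transformation such that $b_{TX}$ corresponds to $Tb_X$ under these isomorphisms. We denote the space of modifications by $\Modif(\Psi,\Psi')$. Birepresentations, morphisms and modifications form a $2$-category.

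For indecomposable $T,T'\in\cC$, write $T\leq_J T'$ if $T'$ is a summand of some $T_1TT_2$. The equivalence classes of this preorder are the two-sided cells. A nonzero birepresentation is \emph{simple transitive} if it has no nonzero proper $\cC$-stable ideal. Its \emph{apex} is the greatest two-sided cell which does not act as zero.

We will use two standard observations.
\begin{itemize}
\item[(T)] If $\Psi$ is a nonzero morphism to a simple transitive birepresentation $\bfM$, then every object of $\bfM$ is a summand of some $\Psi(X)$. Indeed, the maps which factor through objects of the form $\Psi(X)$ form a nonzero stable ideal.
\item[(Y)] Let $\bfP$ be the principal birepresentation, that is, $\cC$ acting on itself. By the Yoneda lemma, $\Phi\mapsto\Phi(\one)$ is an equivalence from the category of morphisms $\bfP\to\bfM$ to $\bfM$. Its inverse sends an object $X$ to $T\mapsto TX$, and a map $f$ to the modification $(Tf)_T$.
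\end{itemize}

\section{Symmetric bimodules}\label{symm}

Let $A$ be any nonzero algebra, and let a finite group $G$ act on $A$ by automorphisms.

\subsection{The bicategory $\cG_A$}

An \emph{equivariant bimodule} is an $A$-$A$-bimodule $T$ with a linear action of $G$ satisfying $g(atb)=g(a)g(t)g(b)$. Equivariant bimodules form a monoidal category $\cE_A$ under $\otimes_A$ with the diagonal action of $G$. Its unit is $\one=A$.

For a left module $P$ and $g\in G$, let ${}^gP$ be a copy of the vector space $P$, with elements ${}^gp$ and action $g(a)\cdot{}^gp={}^g(ap)$. We identify ${}^1P=P$ and ${}^g({}^hP)={}^{gh}P$. For a bimodule $M$, we twist both actions in this way and set
\[
\Theta(M)=\bigoplus_{g\in G}{}^gM\in\cE_A,\qquad h({}^gm)={}^{hg}m.
\]
For $T\in\cE_A$, there is a natural isomorphism
\begin{equation}\label{projection}
\Theta(T\otimes_AM)\cong T\otimes_A\Theta(M),\qquad {}^g(t\otimes m)\mapsto g(t)\otimes{}^gm.
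\end{equation}
Put
\[
F=\Theta(A\otimes A),\qquad \cG_A=\add(A\oplus F)\subseteq\cE_A.
\]
Every $T\in\cG_A$ is projective as a left module, so $T\otimes_AF\cong\Theta(T\otimes A)$ lies in $\add F$. Thus $\cG_A$ is a monoidal subcategory, and $\add F$ is closed under tensoring with $\cG_A$ on either side.

The definition in \cite[Section~5]{HM} requires $|G|\neq0$ in $\Bbbk$ and looks different. It starts from the category $\X_A$ whose objects are bimodules, with morphism spaces $\bigoplus_g\Hom_{A\text{-}A}(M,N^g)$, where $N^g={}^{g^{-1}}N$. Composition and tensor product are given by
\[
(\psi\circ\varphi)_s=\sum_g(\psi_{sg^{-1}})^g\circ\varphi_g,\qquad
M\otimes^GN=\bigoplus_gM^g\otimes_AN,\qquad
\varphi\otimes^G\psi=\big((\varphi_{gk^{-1}})^k\otimes\psi_h\big)_{g,h,k}.
\]
The idempotent completion $\tilde\X_A$ has the unit $(A,\pi_1)$, where $\pi_1=(g/|G|)_{g\in G}$. The bicategory considered there is the additive closure of $(A,\pi_1)\oplus(A\otimes A)$. The next lemma, a form of \cite[Lemmas~5.5 and~5.6]{HM}, shows that the two definitions agree.

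\begin{lemma}\label{model}
If $|G|\neq0$ in $\Bbbk$, then $\Theta$ induces a monoidal equivalence $\tilde\X_A\to\cE_A$ which sends $(A,\pi_1)$ to $A$.
\end{lemma}

\begin{proof}
A bimodule map $\varphi=(\varphi_g)\colon M\to\bigoplus_gN^g$ extends uniquely to an equivariant map $\Theta(M)\to\Theta(N)$. The extension has components $(\varphi_{gk^{-1}})^k\colon M^k\to N^g$. The formula for composition therefore says that $\Theta$ is a fully faithful functor on $\X_A$. The formulas for $\otimes^G$ describe the restriction of $\Theta(-)\otimes_A\Theta(-)$ to $\Theta(M)\otimes_AN$. So \eqref{projection} gives a natural isomorphism $\Theta(M\otimes^GN)\cong\Theta(M)\otimes_A\Theta(N)$, and the associator on both sides is that of $\otimes_A$.

Every $T\in\cE_A$ is a retract of $\Theta(T)$, via $t\mapsto\sum_g{}^{g^{-1}}(g(t))$ and ${}^gt\mapsto g(t)/|G|$. For $T=A$, the associated idempotent is $\pi_1$.
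\end{proof}

\subsection{Two-sided cells}\label{cells}

For $0\neq T\in\cG_A$, the left module $F\otimes_AT$ is nonzero and free. By \eqref{projection}, $F\otimes_AT\otimes_AF$ is then a nonzero direct sum of copies of $F$. Hence the indecomposable summands of $F$ form the greatest two-sided cell, which we call $\J_0$. A simple transitive birepresentation has apex $\J_0$ exactly when $F$ does not act as zero.

Suppose that $G$ acts transitively on a complete set of primitive orthogonal idempotents, as it does under (H). A central idempotent is the sum of a subset of these, so $\End(\one)=Z(A)^G$ is local. If $A$ is not semisimple, it is not a projective bimodule, and the only cell other than $\J_0$ is $\J_1=\{\one\}$. If $A$ is semisimple and (H) holds, then $\one\cong\Theta(Ae\otimes eA)$ for a primitive idempotent $e$, so $\J_0$ is the only cell.

\section{Basic Hopf algebras}\label{hopf}

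In this section only, $A$ is a radically graded basic Hopf algebra with antipode $S$, and we use Sweedler notation. Its degree zero part is the algebra of functions on the group $G$ of characters $\chi_g\colon A\to\Bbbk$. The corresponding primitive idempotents $e_g$ satisfy $\Delta(e_g)=\sum_he_{gh^{-1}}\otimes e_h$. The action of $G$ used in \cite{HM} is $g(a)=a_{(1)}\chi_g(a_{(2)})$, so that
\[
h(e_g)=e_{gh^{-1}},\qquad \Delta\circ g=(\id\otimes g)\circ\Delta.
\]
Let $\cH_A=\add(\Bbbk\oplus A)$, a monoidal subcategory of $A\lmod$. For $V\in A\lmod$, define an equivariant bimodule by
\[
\Gamma(V)=V\otimes A,\qquad a(v\otimes x)b=a_{(1)}v\otimes a_{(2)}xb,\qquad g(v\otimes x)=v\otimes g(x).
\]
This construction is familiar from the theory of Hopf modules. The map $(x\otimes y)\otimes v\mapsto x_{(1)}v\otimes x_{(2)}y$ identifies it with the induced bimodule $(A\otimes A^{op})\otimes_AV$ used in \cite{HM}. Together with Lemma~\ref{model}, the following gives \cite[Theorem~5.8]{HM}.

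\begin{proposition}
The functor $\Gamma\colon A\lmod\to\cE_A$ is faithful and strong monoidal, and it restricts to an essentially surjective functor $\cH_A\to\cG_A$.
\end{proposition}

\begin{proof}
Faithfulness is clear, and $\Gamma(\Bbbk)=A$. The natural map
\[
\Gamma(V\otimes W)\to\Gamma(V)\otimes_A\Gamma(W),\qquad v\otimes w\otimes x\mapsto(v\otimes1)\otimes(w\otimes x),
\]
is a map of equivariant bimodules, compatible with associators and unitors. It is bijective because $\Gamma(V)$ is the free right module on $V\otimes1$.

Give $A\otimes A$ the diagonal action of $G$. Then $x\otimes y\mapsto x_{(1)}\otimes x_{(2)}y$ is an isomorphism $A\otimes A\to\Gamma(A)$ in $\cE_A$, with inverse $x\otimes y\mapsto x_{(1)}\otimes S(x_{(2)})y$. Thus $\Gamma(A)\cong\bigoplus_gT_g$, where $T_g=\bigoplus_hAe_{gh}\otimes e_hA$. The group $G$ permutes the summands of $T_g$ regularly, and they have pairwise non-isomorphic simple tops. Hence $T_g$ is indecomposable in $\cE_A$, and $T_g\cong\Theta(Ae_{gh}\otimes e_hA)$ for every $h$. In particular, $\add F=\add\bigoplus_gT_g$. Since $\Gamma(A)$ is also the sum of the $|G|$ nonzero objects $\Gamma(Ae_g)$, these are the $T_g$ in some order, by Krull--Schmidt. The only other possible indecomposable object of $\cG_A$ is $\one=\Gamma(\Bbbk)$.
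\end{proof}

\section{Simple transitive birepresentations of $\cG_A$}\label{simple}

We return to arbitrary $A$ and $G$, and fix a basis $\mathtt A$ of $A$.

\subsection{An adjunction}

Let $\bfN$ be the category of projective left $A$-modules, with the action $TP=T\otimes_AP$. The functor $\tau_g\colon P\mapsto{}^gP$ is an automorphism of this birepresentation, with structure isomorphisms
\[
\sigma^g\colon{}^g(T\otimes_AP)\to T\otimes_A{}^gP,\qquad{}^g(t\otimes p)\mapsto g(t)\otimes{}^gp.
\]
We have $\tau_g\tau_h=\tau_{gh}$ as morphisms of birepresentations.

Let $U\colon\bfP\to\bfN$ send an equivariant bimodule to its underlying left module. In the other direction, define
\[
L(P)=\bigoplus_{g\in G}{}^gP\otimes A,\qquad h({}^gp\otimes a)={}^{hg}p\otimes h(a),
\]
with the outer actions of $A$. The map ${}^g(p\otimes a)\mapsto{}^gp\otimes g(a)$ identifies $\Theta(P\otimes A)$ with $L(P)$. So $L(P)\in\add F$ and $L(A)\cong F$. The isomorphisms $\bigoplus_g\sigma^g\otimes\id_A$ make $L$ a morphism $\bfN\to\bfP$. By construction, there is an isomorphism of morphisms of birepresentations
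\begin{equation}\label{UL}
UL\cong\bigoplus_{g\in G,\ a\in\mathtt A}\tau_g.
\end{equation}

\begin{lemma}\label{adjunction}
The maps
\[
\eta_P\colon P\to UL(P),\quad p\mapsto p\otimes1,\qquad\qquad
\eps_T\colon LU(T)\to T,\quad{}^gt\otimes a\mapsto g(t)a,
\]
are modifications, and they are the unit and counit of an adjunction $(L,U)$.
\end{lemma}

\begin{proof}
Both maps are natural. Under the structure isomorphisms, both $\eta_{TP}$ and $T\eta_P$ send $t\otimes p$ to $t\otimes p\otimes1$. Likewise, both $\eps_{TT'}$ and $T\eps_{T'}$ send ${}^g(t\otimes t')\otimes a$ to $g(t)\otimes g(t')a$. The two triangle composites are
\[
t\mapsto t\otimes1\mapsto t,\qquad{}^gp\otimes a\mapsto{}^g(p\otimes1)\otimes a\mapsto{}^gp\otimes a.\qedhere
\]
\end{proof}

\subsection{Birepresentations from graded algebras}

Let $B=\bigoplus_gB_g$ be a $G$-graded algebra. Consider the category with the same objects as $\bfN$, and with morphism spaces and composition
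\[
\Hom(P,Q)=\bigoplus_{g\in G}\Hom_A({}^gP,Q)\otimes B_g,\qquad
(v\otimes c)\circ(u\otimes b)=(v\circ{}^hu)\otimes cb,
\]
where $b\in B_g$ and $c\in B_h$. Let $T\in\cG_A$ act on objects as in $\bfN$, and on morphisms by
\[
T(u\otimes b)=(Tu\circ\sigma^g)\otimes b.
\]
To check the axioms, view $u$ as a linear map $P\to Q$ with $u(ap)=g(a)u(p)$. Then $v\circ{}^hu$ is the ordinary composite, and $Tu\circ\sigma^g$ is the map $t\otimes p\mapsto g(t)\otimes u(p)$. This last formula respects composition, and it commutes with equivariant maps $T\to T'$ and with the associators and unitors of $\otimes_A$. So we have an action of $\cG_A$.

We denote the idempotent completion of this category by $\bfN_B$. The assignment $u\mapsto u\otimes1$ defines a morphism $I\colon\bfN\to\bfN_B$. Since $\bfN_B=\add I(A)$, the birepresentation $\bfN_B$ is finitary.

Call $B\neq0$ a \emph{graded division algebra} if its nonzero homogeneous elements are invertible. In that case $B_1=\Bbbk$, the set $K=\{g\mid B_g\neq0\}$ is a subgroup, and $\dim B_k=1$ for $k\in K$. Choosing basis vectors $z_k\in B_k$ gives $z_kz_l=\omega(k,l)z_{kl}$ for a $2$-cocycle $\omega$, and rescaling them changes $\omega$ by a coboundary. Thus the graded division algebras are the twisted group algebras $\Bbbk^\omega K$, and their graded isomorphism classes correspond to pairs $(K,\omega)$ with $K\leq G$ and $\omega\in H^2(K,\Bbbk^*)$.

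For $x\in G$, the \emph{conjugate} $B^x$ is the algebra $B$ with the grading $(B^x)_g=B_{xgx^{-1}}$. On pairs, this is the usual conjugation, which replaces $K$ by $x^{-1}Kx$ and transports $\omega$.

\subsection{Graded algebras from birepresentations}

Let $\bfM$ be a finitary birepresentation. A modification between morphisms $\bfN\to\bfM$ is determined by its component at $A$, and idempotent modifications split componentwise. Hence the morphisms $\bfN\to\bfM$ form a Krull--Schmidt category with finite-dimensional morphism spaces. To such a morphism $\Psi$ we attach the graded algebra
\[
B(\Psi)=\bigoplus_{g\in G}\Modif(\Psi,\Psi\tau_g),\qquad cb=(c\tau_g)\circ b\quad\text{for }b\in B(\Psi)_g.
\]
Whiskering with the automorphism $\tau_x$ gives an isomorphism of graded algebras
\begin{equation}\label{conj}
B(\Psi)^x\cong B(\Psi\tau_x).
\end{equation}
The following lemma is the heart of the proof.

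\begin{lemma}\label{key}
For every morphism $\Psi\colon\bfN\to\bfM$, the map
\[
\bigoplus_{g\in G}\Hom_A({}^gA,A)\otimes B(\Psi)_g\to\End_\bfM(\Psi(A)),\qquad u\otimes b\mapsto\Psi(u)\circ b_A,
\]
is bijective. If a stable ideal of $\bfM$ contains a nonzero endomorphism of $\Psi(A)$, then it contains $b_A$ for some nonzero homogeneous $b\in B(\Psi)$.
\end{lemma}

\begin{proof}
By (Y), Lemma~\ref{adjunction} and \eqref{UL}, respectively, we have
\[
\End_\bfM(\Psi(A))\cong\Modif(\Psi U,\Psi U)\cong\Modif(\Psi,\Psi UL)\cong\bigoplus_{g\in G,\ a\in\mathtt A}B(\Psi)_g.
\]
The middle bijection is $\alpha\mapsto\alpha L\circ\Psi\eta$, with inverse $\beta\mapsto\Psi U\eps\circ\beta U$. Suppose that $f$ corresponds to $\beta\colon\Psi\to\Psi UL$, with components $b^{g,a}$. Reading from right to left gives
\[
f=\Psi U(\eps_\one)\circ\beta_A=\sum_{g,a}\Psi(r_{g,a})\circ(b^{g,a})_A,\qquad\text{where }r_{g,a}({}^gx)=g(x)a.
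\]
The $r_{g,a}$ with $a\in\mathtt A$ form a basis of $\Hom_A({}^gA,A)$, which proves the first claim.

Reading from left to right gives $\beta_A=\big(L(A)f\big)\circ\Psi(\eta_A)$, up to structure isomorphisms. So a stable ideal containing $f$ contains $\beta_A$, and hence every $(b^{g,a})_A$. If $f\neq0$, then some $b^{g,a}$ is nonzero.
\end{proof}

\begin{proposition}\label{reconstruction}
If $\bfM$ is simple transitive and $\Psi\colon\bfN\to\bfM$ is nonzero, then $\bfM\simeq\bfN_{B(\Psi)}$.
\end{proposition}

\begin{proof}
Extend $\Psi$ by sending $u\otimes b\colon P\to Q$ to $\Psi(u)\circ b_P$. This respects composition: for $u\colon{}^gP\to Q$, $b\in B(\Psi)_g$ and $c\in B(\Psi)_h$, naturality of $c$ gives
\[
\Psi(v)\circ c_Q\circ\Psi(u)\circ b_P=\Psi(v\circ{}^hu)\circ c_{{}^gP}\circ b_P=\Psi(v\circ{}^hu)\circ(cb)_P.
\]
Since $b$ is a modification, the structure isomorphisms of $\Psi$ identify $Tb_P$ with $\Psi(\sigma^g)\circ b_{TP}$. They therefore identify $T(\Psi(u)\circ b_P)$ with the image of $T(u\otimes b)$, so they remain natural for the extended functor. Passing to the idempotent completion, we obtain a morphism $\bfN_{B(\Psi)}\to\bfM$. By Lemma~\ref{key}, it is bijective on endomorphisms of the additive generator $I(A)$, and hence fully faithful. By (T), it is essentially surjective.
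\end{proof}

\begin{lemma}\label{existence}
Let $B$ be a graded division algebra. Then $\bfN_B$ is simple transitive with apex $\J_0$, the morphism $I\colon\bfN\to\bfN_B$ is indecomposable, and $B(I)\cong B$.
\end{lemma}

\begin{proof}
For $b\in B_g$, the maps $\bar b_P=\id_{{}^gP}\otimes b\colon P\to{}^gP$ are natural in $P\in\bfN$ and satisfy $T\bar b_P=I(\sigma^g)\circ\bar b_{TP}$. So they form a modification $\bar b\colon I\to I\tau_g$, and $b\mapsto\bar b$ is an injective homomorphism of graded algebras $B\to B(I)$. It is bijective because, by Lemma~\ref{key},
\[
\dim A\cdot\dim B=\dim\End(I(A))=\dim A\cdot\dim B(I).
\]
In particular, $\Modif(I,I)=\Bbbk$, so $I$ is indecomposable.

A nonzero stable ideal of $\bfN_B=\add I(A)$ contains a nonzero endomorphism of $I(A)$. By Lemma~\ref{key}, it contains $\bar b_A$ for a nonzero homogeneous $b$. This map is invertible, so the ideal is all of $\bfN_B$. Finally, $F$ does not annihilate $I(A)$.
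\end{proof}

\begin{lemma}\label{division}
Let $\bfM$ be simple transitive with apex $\J_0$. Then there is an indecomposable morphism $\Psi\colon\bfN\to\bfM$. Every other one is isomorphic to some $\Psi\tau_x$, and $B(\Psi)$ is a graded division algebra.
\end{lemma}

\begin{proof}
Choose $X\in\bfM$ with $FX\neq0$. The morphism $P\mapsto L(P)X$ is nonzero, so it has an indecomposable summand $\Psi$. All $\Psi\tau_g$ are then indecomposable as well.

Let $\Psi'$ be another indecomposable morphism. By (T), $\Psi'(A)\in\add\Psi(A)$. By (Y), this gives $\Psi'U\in\add\Psi U$, and hence $\Psi'UL\in\add\Psi UL$. By \eqref{UL}, $\Psi'$ is therefore a summand of a direct sum of morphisms $\Psi\tau_g$. Krull--Schmidt now yields $\Psi'\cong\Psi\tau_x$ for some $x$.

Put $B=B(\Psi)$, and let $R_g\subseteq B_g$ consist of the modifications $\Psi\to\Psi\tau_g$ which are not isomorphisms. These are the radical maps between two indecomposable objects of a Krull--Schmidt category, so $\bigoplus_gR_g$ is a proper graded ideal of $B$. The subspaces $\bigoplus_g\Hom_A({}^gP,Q)\otimes R_g$ then define a proper stable ideal of $\bfN_B$. Since $\bfN_B\simeq\bfM$ by Proposition~\ref{reconstruction}, all $R_g$ vanish. Thus every nonzero $b\in B_g$ is an isomorphism, and $b^{-1}\tau_{g^{-1}}$ is its inverse in $B$.
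\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
Let a finite group $G$ act on a nonzero finite-dimensional algebra $A$.
\begin{enumerate}
\item\label{trivial} If $F$ acts as zero on a simple transitive birepresentation of $\cG_A$, then its underlying category is equivalent to $\Bbbk\lmod$. If $\one$ is indecomposable and not in $\J_0$, there is exactly one such birepresentation up to equivalence. It has apex $\J_1=\{\one\}$, the unit acts as the identity, and all other indecomposable $1$-morphisms act as zero.
\item\label{nontrivial} The assignment $(K,\omega)\mapsto\bfN_{\Bbbk^\omega K}$ induces a bijection from the conjugacy classes of pairs with $K\leq G$ and $\omega\in H^2(K,\Bbbk^*)$ to the equivalence classes of simple transitive birepresentations of $\cG_A$ with apex $\J_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{trivial} Suppose that $F$ acts as zero on $\bfM$. For $T\in\add(\one\oplus F)$ and any map $f$ in $\bfM$, the map $Tf$ is a retract of a direct sum of copies of $f$. So every ideal of $\bfM$ is stable. Hence $\bfM$ has zero radical and only one indecomposable object, which means $\bfM\simeq\Bbbk\lmod$.

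The radical of $\End(\one)$ acts by nilpotent scalars, and thus by zero. So the action factors through the quotient of $\cG_A$ by the $2$-ideal generated by this radical and $\id_F$. If $\one$ is indecomposable and not in $\J_0$, this quotient is the monoidal category $\Bbbk\lmod$. The latter has exactly one action on $\Bbbk\lmod$ up to equivalence.

\eqref{nontrivial} Let $\bfM$ be simple transitive with apex $\J_0$, and choose an indecomposable $\Psi\colon\bfN\to\bfM$. By Lemma~\ref{division} and \eqref{conj}, the graded algebras obtained from the possible choices of $\Psi$ form exactly one conjugacy class of graded division algebras. This class depends only on the equivalence class of $\bfM$. By Proposition~\ref{reconstruction}, we have $\bfM\simeq\bfN_B$ for every $B$ in the class. By Lemma~\ref{existence}, each graded division algebra $B$ occurs, for $\bfM=\bfN_B$. So $\bfM\mapsto B(\Psi)$ and $B\mapsto\bfN_B$ induce mutually inverse bijections.
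\end{proof}

\begin{remark}
By Lemma~\ref{model} and Section~\ref{cells}, Theorem~\ref{main} specialises under (H) to \cite[Theorem~5.19]{HM}. Conjugation of pairs is left implicit there. It is part of Ostrik's classification, and it has no effect when $G$ is abelian.

For trivial $G$, Theorem~\ref{main} says that $\bfN$ is the only simple transitive birepresentation with apex $\J_0$, which recovers \cite[Theorem~12]{MMZ1}. For $A=\Bbbk$ and $|G|\neq0$ in $\Bbbk$, it recovers the classification of indecomposable semisimple module categories over $\mathrm{Rep}(G)$ from \cite{Os1}.
\end{remark}

\begin{thebibliography}{MMMTZ}

\bibitem[CM]{CM} C.~Cibils, E.~N.~Marcos, \emph{Skew category, Galois covering and smash product of a $k$-category}, Proc. Amer. Math. Soc. \textbf{134} (2006), 39--50.

\bibitem[DS]{DS} T.~D.~D\'ecoppet, M.~Stroi\'nski, \emph{Finite pre-tensor categories that are Morita equivalent to finite tensor categories}, arXiv:2604.10753.

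\bibitem[Dr]{Dr} Yu.~A.~Drozd, \emph{Group action on bimodule categories}, arXiv:0802.4266.

\bibitem[EO]{EO} P.~Etingof, V.~Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. \textbf{4} (2004), 627--654.

\bibitem[HM]{HM} K.~Hristova, V.~Miemietz, \emph{Basic Hopf algebras and symmetric bimodules}, arXiv:2207.12983. Numbering refers to the version of July 2022.

\bibitem[MMMTZ]{MMMTZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer, X.~Zhang, \emph{Finitary birepresentations of finitary bicategories}, Forum Math. \textbf{33} (2021), 1261--1320.

\bibitem[MMMZ]{MMMZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, X.~Zhang, \emph{Analogues of centralizer subalgebras for fiat $2$-categories and their $2$-representations}, J. Inst. Math. Jussieu \textbf{19} (2020), 1793--1829.

\bibitem[MM]{MM} V.~Mazorchuk, V.~Miemietz, \emph{Transitive $2$-representations of finitary $2$-categories}, Trans. Amer. Math. Soc. \textbf{368} (2016), 7623--7644.

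\bibitem[MMZ1]{MMZ1} V.~Mazorchuk, V.~Miemietz, X.~Zhang, \emph{Pyramids and $2$-representations}, arXiv:1705.03174.

\bibitem[MMZ2]{MMZ2} V.~Mazorchuk, V.~Miemietz, X.~Zhang, \emph{$2$-categories of symmetric bimodules and their $2$-representations}, arXiv:1904.05798.

\bibitem[Os1]{Os1} V.~Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, Transform. Groups \textbf{8} (2003), 177--206.

\bibitem[Os2]{Os2} V.~Ostrik, \emph{Module categories over the Drinfeld double of a finite group}, Int. Math. Res. Not. (2003), no.~27, 1507--1520.

\bibitem[St]{St} M.~Stroi\'nski, \emph{Module categories, internal bimodules and Tambara modules}, arXiv:2210.13443.

\bibitem[SZ]{SZ} M.~Stroi\'nski, T.~Zorman, \emph{Reconstruction of module categories in the infinite and non-rigid settings}, arXiv:2409.00793.

\end{thebibliography}

\end{document}
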